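\documentclass[12pt,a4paper,final]{iopart}
\usepackage{iopams}

\begin{document}

\title{Atom-number guarantees for the all-optical production of a superfluid Bose-Fermi mixture of $^6$Li and $^7$Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the numbers of superfluid fermions and condensed bosons that survive evaporation in a common optical trap. The bounds involve no collision rates, allow the two species to have different temperatures, and hold through both phase transitions. For the loading conditions of an existing $^6$Li--$^7$Li apparatus, they give $6.8\times10^5$ fermions with $2.0\times10^5$ condensed bosons, provided that a 30~s ramp keeps both species deeply trapped. If one boson in six survives, both numbers can reach $3.5\times10^5$. The smaller component would then be about twice that of the largest superfluid mixture known to us. These are predictions of an elastic evaporation model; no experiment is reported.
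\end{abstract}

\section{Introduction}

Two interpenetrating superfluids of opposite statistics give access to counterflow, coupled vortices, and mediated interactions. Such a mixture was first made with $^6$Li and $^7$Li \cite{ferrier}. Ikemachi {\it et al.} then produced it without a magnetic trap, using resonant $^6$Li as the coolant, and quoted $3\times10^4$ $^6$Li and $5\times10^5$ $^7$Li atoms after 30~s of evaporation \cite{ikemachi}. Superfluid mixtures of $^6$Li with $^{41}$K \cite{yao} and $^{174}$Yb \cite{roy} have also been made. The largest that we know of has $1.5\times10^6$ fermions and $1.8\times10^5$ condensed bosons, and it relies on magnetic precooling \cite{yao}.

How large a mixture the all-optical route can deliver is harder to say. The scaling law of O'Hara {\it et al.} \cite{ohara} and its extensions to unitarity \cite{luo} and to tilted traps \cite{jiao} describe a single species. Mixtures have been treated with near-equilibrium models of classical or ideal quantum gases \cite{delannoy,carr}, and by integrating Boltzmann equations \cite{geist}. In lithium, however, the coolant is strongly correlated and the bosons lag behind it.

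In this paper, we extend the scaling law to a set of inequalities that cover this situation without knowledge of the heat flow between the species. We use them to design a cooling procedure and to bound its yield. The inequalities are proved within the model of section~2, whereas the duration of the ramp and the three-body loss are only estimated. We therefore fall short of an experimental improvement on Refs.~\cite{ikemachi,yao}.

\section{Theoretical setup}

We set $k_{\rm B}=1$. Both isotopes see the same harmonic potential, cut at a depth $U$. The geometric mean frequency of $^6$Li is $\omega$, and we define
\begin{equation}
v=\frac{U}{\hbar\omega},\qquad c=\left(\frac{m_7}{m_6}\right)^{3/2}=1.260 .
\end{equation}
The scaled depth $v$ never increases during the ramp. Species $j=6,7$ has $N_j$ atoms and energy $E_j$, measured from the bottom of the trap. The model consists of four assumptions.

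(i) Each species is in internal equilibrium, and the trap changes adiabatically. The fermions are a balanced gas at unitarity. Interaction energies involving bosons are neglected. By the virial theorem, which also holds at unitarity \cite{thomas}, the work done on species $j$ is then $E_j\,\rmd\omega/\omega$.

(ii) An atom that evaporates or spills carries away an energy of at least $U$. Background collisions remove atoms of average energy at a rate $1/\tau$. There is no other loss or heating.

(iii) The bosons follow a semiclassical Bose distribution of temperature $T_7$, cut at $U$ as in Ref.~\cite{luiten}. It has $N_0$ condensed and $N_{\rm th}=N_7-N_0$ thermal atoms. The cut lowers both the thermal number and the mean energy, and the chemical potential is not positive, so that
\begin{equation}
\fl N_{\rm th}\le c\zeta(3)\left(\frac{T_7}{\hbar\omega}\right)^3,\qquad
E_7\le3T_7\min\left\{N_7,\;c\zeta(4)\left(\frac{T_7}{\hbar\omega}\right)^3\right\}.
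\label{bose}
\end{equation}

(iv) The net heat $\rmd Q$ passed from bosons to fermions is nonnegative. Its size and time dependence are arbitrary.

We measure the degeneracy of the fermions by
\begin{equation}
\epsilon=\frac{E_6}{N_6\,\hbar\omega\,(3N_6)^{1/3}} .
\end{equation}
In the normal phase, the measured internal energy density is at least about 0.55 times that of an ideal Fermi gas at zero temperature and the same density \cite{ku}. Minimizing the total energy over density profiles, a cloud that is normal everywhere has $\epsilon\ge\frac34\sqrt{0.55}=0.556$. We therefore take $\epsilon=0.55$ as the criterion for a superfluid core. It is conservative, because the dilute outer region has far more than this minimum energy. As in Ref.~\cite{ikemachi}, we regard the bosons as superfluid when they are condensed.

For the spin states, we propose the first and third lowest states of $^6$Li, $|1\rangle$ and $|3\rangle$, which are resonant at 689.7~G \cite{zurn}, together with the ground state $m_F=+1$ of $^7$Li. The resonance parameters of Ref.~\cite{dyke} give a repulsive $a_{\rm bb}\approx50a_0$ at this field. We assume that $a_{\rm bf}\approx40a_0$, as at 832~G; we have not excluded a narrow interspecies resonance.

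This choice closes interspecies spin exchange. The least costly process that conserves the total $m_F$ is $|3\rangle\to|2\rangle$ with $m_F=+1\to0$. By the Breit-Rabi formula it releases 83~MHz and costs 173~MHz. In the $m_F=0$ mixture of Ref.~\cite{ikemachi}, by contrast, $|1\rangle\to|2\rangle$ with $m_F=0\to+1$ is exothermic by about 100~MHz. The inequalities below do not depend on the choice of states.

\section{Cooling procedure}

We fix a truncation parameter $\eta>4$ and put
\begin{equation}
\alpha=\frac{3}{\eta-3},\qquad p=1-\frac{\alpha}{3},\qquad n(v)=c\zeta(3)\left(\frac{v}{\eta}\right)^3 .
\end{equation}
The spin states are prepared before evaporation. The ramp starts at $v_{\rm ini}$ with $N_6^{\rm ini}$ fermions and a nondegenerate cloud of $N_7^{\rm ini}\le c\zeta(4)(v_{\rm ini}/\eta)^3$ bosons.

In the first step, $0\le t\le t_1$, the trap is lowered slowly enough that both species stay deeply trapped:
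\begin{eqnarray}
E_6/N_6\le3U/\eta, \label{F}\\
T_7\le U/\eta. \label{B}
\end{eqnarray}
Any ramp shape is allowed. The step ends at a depth $v_1$ for which $n_1=n(v_1)$ is smaller than the number of bosons, so that a condensate is present.

In the second step, condition (\ref{B}) is dropped. The trap is lowered at the pace of the fermions, subject only to (\ref{F}), until $\epsilon$ has fallen to 0.55. Thus the procedure never waits for bosons to thermalize with a Fermi superfluid. Evaporation at unitarity is fast \cite{luo,jiao}, so we allow 1~s for this step and neglect background loss during it.

\section{Theoretical results}

First, we show that at every time $t\le t_1$
\begin{eqnarray}
A_6N_6^{\,p}+A_7N_7^{\,p}\ge K(t)\,(N_6^{\rm ini}+N_7^{\rm ini}), \label{main}\\
A_7N_7^{\,p}\ge K(t)\,N_7^{\rm ini}, \label{floor}\\
N_0\ge N_7-n(v), \label{cond}
\end{eqnarray}
where
\begin{equation}
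\fl A_6=\left(\frac{3^{2/3}}{\epsilon}\right)^{\alpha},\qquad
A_7=\frac{\eta}{\eta-4}\,[c\zeta(4)]^{\alpha/3},\qquad
K(t)=\left(\frac{\eta}{v_{\rm ini}}\right)^{\alpha}\rme^{-t/\tau}.
\end{equation}
The right side of (\ref{main}) is a budget fixed by the loading, and the collision rates only decide how the species share it. For $N_7^{\rm ini}=0$, equality in (\ref{main}) is the scaling law of Ref.~\cite{ohara} for atoms that leave with energy $U$.

Inequality (\ref{cond}) follows at once from (\ref{bose}) and (\ref{B}). For the other two, we fix $t$ and multiply $N_j$, $E_j$, and $\rmd Q$ at each earlier time $t'$ by $\rme^{-(t-t')/\tau}$. This removes background loss from the balance equations and multiplies the initial numbers by $\rme^{-t/\tau}$. It preserves (\ref{bose}) and (\ref{F}), because the factor is at most one. We may therefore set $\tau=\infty$.

The energy balance is
\begin{equation}
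\rmd E_j=E_j\frac{\rmd\omega}{\omega}+\bar e_j\,\rmd N_j\pm\rmd Q ,
\label{balance}
\end{equation}
where $\bar e_j\ge U$, $\rmd N_j\le0$, and the upper sign refers to the fermions. We introduce
\begin{equation}
W_j=N_j-E_j/U .
\end{equation}
An escaping atom cannot lower $W_j$, and heat exchange leaves $W_6+W_7$ unchanged. Indeed, (\ref{balance}) gives
\begin{equation}
\rmd W_j=\left(1-\frac{\bar e_j}{U}\right)\rmd N_j+\frac{E_j}{U}\,\rmd\ln v\mp\frac{\rmd Q}{U},
\end{equation}
and the first term is nonnegative. Using $\rmd v\le0$ and $(1+\alpha)/\alpha=\eta/3$, we obtain
\begin{equation}
\fl \rmd(W_jv^{-\alpha})\ge v^{-\alpha}\left(\alpha D_j\,|\rmd\ln v|\mp\frac{\rmd Q}{U}\right),\qquad
D_j=N_j-\frac{\eta E_j}{3U}.
\label{mono}
\end{equation}

Condition (\ref{F}) says that $D_6\ge0$. For the bosons, let $N=N_7(t)$ and define $v_*$ by $c\zeta(4)(v_*/\eta)^3=N$, so that $v_*\le v_{\rm ini}$. At earlier times $N_7\ge N$, and hence (\ref{bose}) and (\ref{B}) give
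\begin{equation}
D_7\ge N\max\{0,\;1-(v/v_*)^3\}.
\end{equation}
Let $G=\alpha\int D_7v^{-\alpha}|\rmd\ln v|$, integrated up to time $t$, and let $s=v(t)/v_*$. For $s<1$,
\begin{equation}
\fl G\ge Nv_*^{-\alpha}\left[s^{-\alpha}-1-\frac{\alpha(1-s^{3-\alpha})}{3-\alpha}\right]
\ge Nv^{-\alpha}-\frac{3}{3-\alpha}Nv_*^{-\alpha}.
\label{G}
\end{equation}
For $s\ge1$ the last expression is negative, so it is again a lower bound on $G$.

We now add (\ref{mono}) for the two species, which cancels $\rmd Q$, and integrate. We use (\ref{G}), $W_7\le N$, and $W_j^{\rm ini}\ge(1-3/\eta)N_j^{\rm ini}$. The result is
\begin{equation}
W_6v^{-\alpha}+\frac{3}{3-\alpha}Nv_*^{-\alpha}\ge\left(1-\frac3\eta\right)(N_6^{\rm ini}+N_7^{\rm ini})\,v_{\rm ini}^{-\alpha}.
\label{sum}
\end{equation}
Put $y=E_6/(3N_6\hbar\omega)=3^{-2/3}\epsilon N_6^{1/3}$. The function $(1-3y/v)v^{-\alpha}$ has its maximum at $v=\eta y$, so
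\begin{equation}
W_6v^{-\alpha}\le(1-3/\eta)\,N_6\,(\eta y)^{-\alpha}.
\label{max}
\end{equation}
We insert (\ref{max}) in (\ref{sum}) and multiply by $\eta^{1+\alpha}/(\eta-3)$. Since $3/(3-\alpha)=(\eta-3)/(\eta-4)$ and $N_6y^{-\alpha}=A_6N_6^{\,p}$, this proves (\ref{main}). Integrating (\ref{mono}) for the bosons alone and dropping $\rmd Q\ge0$ proves (\ref{floor}) in the same way.

Next, we show that during the second step $N_0$ never decreases and
\begin{equation}
\fl A_6N_6^{\,p}\left(1+\frac{\kappa n_1}{N_6}\right)+A_7N_7(t_1)^p\ge K(t_1)\,(N_6^{\rm ini}+N_7^{\rm ini}),\qquad
\kappa=\frac{0.448\,\eta}{\eta-3},
\label{second}
\end{equation}
however far the bosons lag behind the fermions.

Let $\theta=T_7/\hbar\omega$ and ${\cal E}=E_7/\hbar\omega$. In the presence of a condensate,
\begin{equation}
N_{\rm th}=\frac c2\int_0^v\frac{x^2\,\rmd x}{\rme^{x/\theta}-1},\qquad
{\cal E}=\frac c2\int_0^v\frac{x^3\,\rmd x}{\rme^{x/\theta}-1}.
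\end{equation}
The change of the upper limit describes spilling, which affects neither $\theta$ nor $N_0$. If $\rmd N_{\rm ev}\ge0$ bosons evaporate, the rest of (\ref{balance}) reads
\begin{equation}
-\partial_\theta{\cal E}\,\rmd\theta\ge v\,(\rmd N_{\rm ev}+\rmd Q/U).
\label{theta}
\end{equation}
Hence $\rmd\theta\le0$. Since $\partial_\theta{\cal E}\le v\,\partial_\theta N_{\rm th}$, we also have
\begin{equation}
\rmd N_0=-\rmd N_{\rm ev}-\partial_\theta N_{\rm th}\,\rmd\theta\ge\rmd Q/U\ge0 .
\end{equation}

To bound the heat load, we write $\partial_\theta{\cal E}/v=(c/2)\,\theta^2J(u)/u$, where
\begin{equation}
u=\frac v\theta,\qquad J(u)=\int_0^uh(x)\,\rmd x,\qquad h(x)=\frac{x^4\rme^x}{(\rme^x-1)^2}.
\end{equation}
Because $(\ln h)'=4/x-\coth(x/2)$, the function $h$ has a single maximum, located below $x=4$. The function $uh-J$ has derivative $uh'$, so it rises from zero and then falls, changing sign once. It is still positive at $u=6$, since
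\begin{equation}
J(6)\le24\zeta(4)-\int_6^\infty x^4\rme^{-x}\,\rmd x<19.14<6h(6)=19.37 .
\end{equation}
The maximum of $J/u$ therefore lies at some $u>6$, where $J/u=h(u)<h(6)<3.23$. Integrating (\ref{theta}) downward from $\theta\le v_1/\eta$ gives
\begin{equation}
\int\frac{\rmd Q}{U}\le\frac{3.23\,c}{6}\left(\frac{v_1}{\eta}\right)^3\le0.448\,n_1 .
\end{equation}
By (\ref{mono}), $W_6v^{-\alpha}$ falls after $t_1$ by at most $0.448\,n_1v^{-\alpha}$, with $v$ the current depth. By (\ref{F}), this is at most $0.448\,n_1(\eta y)^{-\alpha}$. Combining this with (\ref{sum}) at $t_1$ and (\ref{max}) at the current time proves (\ref{second}).

We now insert the parameters of Ref.~\cite{ikemachi}. That apparatus loads $10^7$ fermions and up to $3\times10^6$ bosons into a 1070~nm beam of waist 37~$\mu$m and depth 2.8~mK. This gives $\hbar\omega=152$~nK and $v_{\rm ini}=1.85\times10^4$. We use its measured lifetime $\tau=60$~s and suppose that all loaded bosons are prepared in the chosen state. Its final trap has $v=239$. For $\eta=10$, the scaling law then gives $10^7(v/v_{\rm ini})^{3/7}\rme^{-1/2}=9.4\times10^5$ fermions after 30~s without bosons, and $9\times10^5$ were observed. We adopt $\eta=10$ on this basis. With $\epsilon=0.55$ and $t_1=29$~s,
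\begin{equation}
\fl p=6/7,\qquad A_6=1.768,\qquad A_7=1.742,\qquad \kappa=0.64,\qquad K(t_1)=0.02456 .
\end{equation}

At the full boson load, (\ref{floor}) gives $N_7(t_1)>2.4\times10^5$ for any collision rates. If the outcome depends continuously on the load, the load can thus be adjusted to give exactly $2.4\times10^5$. This is point A of table~\ref{tab}. Point B requires in addition that one sixth of the full load can survive, which is twice the guaranteed fraction.

Since $N_7^{\rm ini}\rme^{-t_1/\tau}\ge N_7(t_1)$, the fermion term of (\ref{second}) must be at least $1.84\times10^5$ at A and $1.32\times10^5$ at B. Solving for $N_6$ gives the last column of the table. A spurious branch with $N_6<10$ is excluded by continuity, because (\ref{second}) with $A_6=1.768$ holds throughout the second step. At both points the smaller component exceeds the $1.8\times10^5$ of Ref.~\cite{yao}, although the total number is lower than in that experiment.

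\begin{table}[tb]
\caption{\label{tab}Lower bounds on the final atom numbers within the model.}
\centering
\begin{tabular}{cccccc}
\hline
Point & $N_7(t_1)$ & $v_1$ & $n_1$ & Condensed $^7$Li & $^6$Li at $\epsilon=0.55$\\
\hline
A & $2.4\times10^5$ & 298 & $0.4\times10^5$ & $2.0\times10^5$ & $6.8\times10^5$\\
B & $5.0\times10^5$ & 463 & $1.5\times10^5$ & $3.5\times10^5$ & $3.6\times10^5$\\
\hline
\end{tabular}
\end{table}

For the mixture quoted in Ref.~\cite{ikemachi}, the left side of (\ref{main}) is $1.5\times10^5$, whereas the fermion load alone provides a budget of $2.4\times10^5$. That run therefore violated (\ref{F}), (\ref{B}), or an assumption of the model. Closing the gap would raise both atom numbers by a factor of 1.8 at the same composition. Lagging bosons and spin exchange are two possible causes, and our procedure addresses both.

Finally, we give two estimates that are not part of the proof. The first concerns whether (\ref{B}) can be maintained within 29~s. In classical kinetic theory, each interspecies collision transfers an energy close to $T_7-T_6$ for these masses \cite{delannoy,mosk}, and a boson collides at the rate
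\begin{equation}
\gamma=\frac{4a_{\rm bf}^2N_6m_6\omega^3}{\pi}\,\frac{(T_6+T_7m_6/m_7)^{1/2}}{(T_6+T_7)^{3/2}} .
\end{equation}
The slow part of the ramp takes place in the low-power beam of Ref.~\cite{ikemachi}, with waist $w=45$~$\mu$m and axial frequency $\omega_z\ge2\pi\times6.3$~Hz at 690~G. Suppose that the rapidly evaporating fermions stay near $T_6=U/12$ while $T_7=U/10$. Then $\gamma\approx27N_6a_{\rm bf}^2\omega_z/w^2$, or 2.3~s$^{-1}$ for $N_6=10^6$, and the entropy per boson falls at the rate $\gamma/6$. It has to fall from about 8 to about 1, which takes 18~s and fits within the 20~s used for this stage in Ref.~\cite{ikemachi}. This estimate omits Pauli blocking and pairing, which can slow the cooling. It also omits Bose stimulation and the larger $N_6$ early in the stage, which speed it up.

The second estimate concerns three-body recombination. A boson in a unitary Fermi gas decays at a rate proportional to the contact \cite{laurent}. The coefficient measured for the 832~G mixture corresponds to roughly 0.05~s$^{-1}$ at a fermion density of $3\times10^{12}$~cm$^{-3}$. An atom lost without heating lowers $W_6+W_7$ by at most one, so every $10^5$ atoms lost in the first step cost at most about 10\% of the budget at point B. Losses of a few times $10^5$ atoms are plausible and would take back much of the predicted gain. We know of no measurement for the proposed spin states.

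\section{Summary}

We derived lower bounds on the yield of all-optical evaporation for a mixture of unitary fermions and weakly interacting bosons. They follow from the balance of $N-E/U$, and they hold for any ramp shape and any rate of heat exchange as long as the truncation conditions are met. For an existing lithium apparatus, they predict superfluid mixtures whose smaller component has $2.0\times10^5$ atoms, or $3.5\times10^5$ under a further assumption on boson survival. Whether the ramp can be run fast enough, and with little enough three-body loss, remains to be tested experimentally.

\section*{References}

\begin{thebibliography}{99}
\bibitem{ferrier} Ferrier-Barbut I {\it et al.} 2014 {\it Science} {\bf 345} 1035
\bibitem{ikemachi} Ikemachi T, Ito A, Aratake Y, Chen Y, Koashi M, Kuwata-Gonokami M and Horikoshi M 2016 arXiv:1606.09404
\bibitem{yao} Yao X-C {\it et al.} 2016 {\it Phys. Rev. Lett.} {\bf 117} 145301 (arXiv:1606.01717)
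\bibitem{roy} Roy R, Green A, Bowler R and Gupta S 2017 {\it Phys. Rev. Lett.} {\bf 118} 055301
\bibitem{ohara} O'Hara K M, Gehm M E, Granade S R and Thomas J E 2001 {\it Phys. Rev.} A {\bf 64} 051403(R)
\bibitem{luo} Luo L {\it et al.} 2006 {\it New J. Phys.} {\bf 8} 213
\bibitem{jiao} Jiao B {\it et al.} 2026 arXiv:2601.01732
\bibitem{delannoy} Delannoy G {\it et al.} 2001 {\it Phys. Rev.} A {\bf 63} 051602(R)
\bibitem{carr} Carr L D and Castin Y 2004 {\it Phys. Rev.} A {\bf 69} 043611
\bibitem{geist} Geist W, You L and Kennedy T A B 1999 {\it Phys. Rev.} A {\bf 59} 1500
\bibitem{thomas} Thomas J E, Kinast J and Turlapov A 2005 {\it Phys. Rev. Lett.} {\bf 95} 120402
\bibitem{luiten} Luiten O J, Reynolds M W and Walraven J T M 1996 {\it Phys. Rev.} A {\bf 53} 381
\bibitem{ku} Ku M J H, Sommer A T, Cheuk L W and Zwierlein M W 2012 {\it Science} {\bf 335} 563
\bibitem{zurn} Z\"urn G {\it et al.} 2013 {\it Phys. Rev. Lett.} {\bf 110} 135301
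\bibitem{dyke} Dyke P, Pollack S E and Hulet R G 2013 {\it Phys. Rev.} A {\bf 88} 023625
\bibitem{mosk} Mosk A {\it et al.} 2001 {\it Appl. Phys.} B {\bf 73} 791
\bibitem{laurent} Laurent S {\it et al.} 2017 {\it Phys. Rev. Lett.} {\bf 118} 103403 (arXiv:1612.08279)
\end{thebibliography}

\end{document}
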